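\documentclass[onecolumn,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title{Exact scaling at the thermal buckling transition of extensible, semiflexible polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microtubules, actin filaments and nanotubes buckle on scales where thermal fluctuations matter. A recent renormalization group study predicts that an extensible polymer at fixed strain acquires non-classical buckling exponents once its length $L_0$ exceeds a thermal length $\ell_{\rm th}$, far below the persistence length $\ell_p$. We solve this problem for $L_0\ll\ell_p$ without a loop expansion. Keeping every geometric nonlinearity, we prove that the distribution of the order parameter has an explicit scaling form, with an error $O(L_0/\ell_p)$ that stays uniform however large $L_0/\ell_{\rm th}$ becomes. In every embedding dimension this distribution has a unique buckling threshold, and the transition is continuous with exponents $\beta=1/2$, $\gamma=1$ and $\delta=3$. Thermal averages are rounded near the threshold and then follow Euler's square-root law with its zero-temperature amplitude. The predicted value $\beta\approx0.44$ is therefore not realized. Fluctuations do change the dependence on size. We determine the critical strain across the crossover at $\ell_{\rm th}$, and show that beyond it the critical strain grows as $L_0$ while the Young's modulus at fixed strain falls as $L_0^{-3}$.
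\end{abstract}

\maketitle

\section{Introduction}

A filament much shorter than its persistence length looks like a straight rod, but its mechanics can still be dominated by entropy. Thermal undulations store length, and releasing that length is often easier than stretching the backbone \cite{mackintosh,broedersz}. Such filaments are also readily buckled, both in the cytoskeleton \cite{broedersz} and in synthetic systems such as colloidal chains \cite{stuij}.

Do these fluctuations change the universality class of Euler buckling? For elastic sheets they are predicted to alter the exponents \cite{shankar,coquand}. For inextensible polymers, the end-to-end distribution is known in the stiff limit \cite{wilhelm}, and the response to a fixed force has been obtained semiclassically \cite{emanuel} and exactly in the plane \cite{kurzthaler}. At fixed extension, a mean field theory finds a continuous change from a unimodal to a bimodal deflection \cite{mondal}. For extensible rods, Bedi and Mao showed perturbatively that fluctuations delay buckling \cite{bedi}.

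Huang, Nelson and Shankar \cite{hns} recently pointed out that perturbation theory fails beyond a thermal length $\ell_{\rm th}$, which can be hundreds of times smaller than the persistence length $\ell_p$. For lengths $\ell_{\rm th}<L_0<\ell_p$ they proposed a new renormalization group (RG) fixed point. Their two estimates of its exponents $\beta$, $\gamma$ and $\nu$ differ by a factor of two and lie on opposite sides of the classical values (Table~\ref{tab}). Their simulations could not measure these exponents, and they suggested looking for them in the limit $L_0\to\infty$ at fixed $L_0/\ell_p$.

Here we settle the question for small $L_0/\ell_p$, starting from the untruncated energy of Refs.~\cite{bedi,hns}. We prove three results. First, the polymer has an explicit scaling limit, with errors that are uniform as $L_0/\ell_{\rm th}\to\infty$. Second, the exact free energy of the order parameter has a unique threshold with classical exponents, for every $L_0/\ell_{\rm th}$. Third, the thermally averaged deflection follows the classical square-root law at all small strains beyond the rounded region, which leaves no range of strains for an anomalous $\beta$.

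Section~\ref{sec:model} defines the model, and Section~\ref{sec:limit} gives its scaling limit. Section~\ref{sec:transition} locates the transition and finds its exponents. Section~\ref{sec:averages} treats thermal averages, Section~\ref{sec:compare} compares with Ref.~\cite{hns}, and Section~\ref{sec:discussion} concludes. The estimates on the nonlinear model are proved in Appendices~\ref{app:limit} and \ref{app:far}, and two amplitudes are evaluated in Appendix~\ref{app:numbers}.

\begin{table}[h]
\caption{\label{tab}Exponents for a polymer in three dimensions. The middle columns follow from the two RG calculations and the scaling relations of Ref.~\cite{hns}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Exponent & One loop & $\varepsilon$-expansion at $\varepsilon=3$ & This work\\ \hline
$\beta$ (order parameter) & 0.44 & 0.95 & $1/2$\\
$\gamma$ (susceptibility) & 0.89 & 1.9 & 1\\
$\delta$ (critical response) & 3 & 3 & 3\\
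$\nu$ (correlation length) & 0.44 & 0.95 & $1/2$ at large tension; see Eq.~(\ref{eq:odijk})\\
$\eta_u$ (modulus $Y_R\propto L_0^{-\eta_u}$) & 5.06 & 3 & 3
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Polymer elasticity without a gradient expansion}\label{sec:model}

Consider a polymer of rest length $L_0$, bending rigidity $\kappa$ and one-dimensional Young's modulus $Y$, with $d\ge1$ transverse directions. Let $\lambda L_0$ be its contour length, and let $\bt(s)$ be its unit tangent at a fraction $s\in[0,1]$ of the contour. Before it is expanded in gradients, the energy of Refs.~\cite{bedi,hns} is
\begin{equation}\label{eq:F}
F=\frac{\kappa}{2\lambda L_0}\int_0^1|\partial_s\bt|^2\,\dd s+\frac{YL_0}{2}(\lambda-1)^2 .
\end{equation}
We give the Boltzmann weight its usual wormlike chain meaning. The stretch $\lambda$ is Gaussian, restricted to $|\lambda-1|\le1/2$ so that it stays positive. Given $\lambda$, the tangent is an isotropic Brownian motion on the unit sphere with generator $(\lambda L_0/2\ell_p)\nabla^2$, where $\ell_p=\kappa/k_BT$. The isometric ensemble with hinged ends is obtained by conditioning the end-to-end vector to be $L_0(1-\epsilon)\hat{\mathbf x}$, so that $\epsilon>0$ is a compression.

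Let $\mathbf h(s)$ be the displacement perpendicular to the end-to-end vector. As in the simulations of Ref.~\cite{hns}, the order parameter is its contour average $\bar{\mathbf h}=\int_0^1\mathbf h\,\dd s$. We use the dimensionless variables
\begin{equation}\label{eq:vars}
\psi=\frac{L_0}{\ell_p},\qquad x=\frac{\epsilon}{\psi},\qquad \m=\frac{\bar{\mathbf h}}{L_0\sqrt\psi},\qquad
\sigma^2=\frac{\kappa^2}{Yk_BTL_0^3}=\frac{d}{6\pi^4}\left(\frac{\ell_{\rm th}}{L_0}\right)^3 .
\end{equation}
The last equality defines $\ell_{\rm th}$ as in Ref.~\cite{hns}. Strong coupling corresponds to $\sigma\to0$, and we allow $\sigma=0$. Mode amplitudes $\ba_n\in\mathbb R^d$ are defined by
\begin{equation}
\mathbf h(s)=L_0\sqrt{2\psi}\sum_{n\ge1}\frac{\ba_n}{\pi^2n^2}\sin\pi ns .
\end{equation}

Let $P_\psi(x,\m)$ be the joint density of $x$ and $\m$ for the unconstrained polymer, and put $Z_\psi(x)=\int P_\psi\,\dd^dm$. At fixed strain, $\m$ has density $P_\psi/Z_\psi$. Thus $\Gamma=-\ln P_\psi$ is the exact Landau potential in units of $k_BT$, with all other degrees of freedom integrated out. A transverse force $\bm{\mathcal E}$ per unit rest length adds $-L_0\bm{\mathcal E}\cdot\bar{\mathbf h}/k_BT$ to it.

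Following Refs.~\cite{bedi,mondal}, we say that the polymer is buckled when its most probable deflection is nonzero. The exponents of this deflection are defined by $|\bar{\mathbf h}|\propto(\epsilon-\epsilon_c)^\beta$, by $\partial|\bar{\mathbf h}|/\partial\mathcal E\propto|\epsilon-\epsilon_c|^{-\gamma}$, and by $|\bar{\mathbf h}|\propto\mathcal E^{1/\delta}$ at $\epsilon_c$. Anomalous exponents could also appear in thermal averages at some distance from $\epsilon_c$. We examine that possibility separately in Section~\ref{sec:averages}.

\section{The scaling limit}\label{sec:limit}

Take $\zeta\in\mathbb R$ and $\ba_n\in\mathbb R^d$ to be independent standard Gaussians. Let $P(x,\m)$ be the joint density of
\begin{equation}\label{eq:gauss}
x=\sigma\zeta+\sum_{n\ge1}\frac{|\ba_n|^2}{2\pi^2n^2},\qquad \m=\sum_{n\ \rm odd}\frac{2\sqrt2\,\ba_n}{\pi^3n^3},
\end{equation}
and let $Z(x)$ be its marginal. The strain is the sum of a backbone compression and a stored length. The density of the stored length alone is that of Wilhelm and Frey \cite{wilhelm}.

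\medskip\noindent\textbf{Result 1.} \emph{As $\psi\to0$,
\begin{equation}\label{eq:limit}
P_\psi(x,\m)=P(x,\m)+O(\psi),
\end{equation}
uniformly for all $\m$ and for bounded $x$ and $\sigma\ge0$. The same estimate holds for every derivative in $x$ and $\m$, for $Z_\psi$, and for these densities weighted by $|\ba_n|^2$ with $n$ fixed.}\medskip

The proof is in Appendix~\ref{app:limit}. Because the bound is uniform down to $\sigma=0$, no nonlinearity omitted from Eq.~(\ref{eq:gauss}) can grow with $L_0/\ell_{\rm th}$. By a \emph{window} we mean a compact set of $(x,\sigma)$ in which $x>0$ whenever $\sigma=0$. On a window $Z(x)$ and $P(x,0)$ are bounded below, so Eq.~(\ref{eq:limit}) also controls the ensemble at fixed strain.

To compute $P$, weight the Gaussian measure by $e^{-\tau x}$. The amplitudes stay independent, with variance $\pi^2n^2/(\pi^2n^2+\tau)$ per component. Writing $z=\sqrt\tau/2$, each component of $\m$ then has variance
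\begin{equation}\label{eq:G}
G(\tau)=\sum_{n\ \rm odd}\frac{8}{\pi^4n^4(\pi^2n^2+\tau)}=\frac{\tanh z-z+z^3/3}{16z^5},\qquad G(0)=\frac1{120}.
\end{equation}
We also need the entire functions
\begin{equation}\label{eq:D}
\begin{split}
D_o&=\prod_{n\ \rm odd}\Big(1+\frac{\tau}{\pi^2n^2}\Big)=\cosh z,\qquad
D_e=\prod_{n\ \rm even}\Big(1+\frac{\tau}{\pi^2n^2}\Big)=\frac{\sinh z}{z},\\
D_*&=120\,GD_o=\prod_{k\ge1}\Big(1+\frac{\tau}{\omega_k}\Big).
\end{split}
\end{equation}
The last product is the Hadamard factorization of a function of order $1/2$. Since $G$ has positive residues, its zeros $-\omega_k$ are real and simple, with one between each pair of consecutive poles. Between two poles $G(-\omega)$ increases with $\omega$, and Eq.~(\ref{eq:G}) at $z=i\pi k$ gives $G(-4\pi^2k^2)<0$. Hence
\begin{equation}\label{eq:interlace}
4\pi^2k^2<\omega_k<\pi^2(2k+1)^2 .
\end{equation}

The total mass of the weighted measure is $e^{\sigma^2\tau^2/2}(D_oD_e)^{-d/2}$. Multiplying by the Gaussian density of $\m$ gives
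\begin{equation}\label{eq:laplace}
\int_{-\infty}^{\infty}e^{-\tau x}P(x,\m)\,\dd x=\Big(\frac{60}{\pi}\Big)^{d/2}\frac{e^{\sigma^2\tau^2/2}}{(D_eD_*)^{d/2}}\,e^{-u/G(\tau)},\qquad u=\frac{|\m|^2}{2}.
\end{equation}

\section{The buckling transition}\label{sec:transition}

Equation~(\ref{eq:laplace}) could in principle describe a discontinuous transition, a tricritical point, or several thresholds, and at strong coupling there is no small parameter with which to decide. We show that none of these occurs.

\medskip\noindent\textbf{Result 2.} \emph{For every $d\ge1$ and $\sigma\ge0$ there is a single threshold $x_c=\pi^2\sigma^2+y_c(\sigma)$. For $x\le x_c$, $P$ decreases strictly with $|\m|$ wherever it is positive. For $x>x_c$, it has a strict local minimum at $\m=0$. The transition is continuous, with $\beta=1/2$, $\gamma=1$ and $\delta=3$. In any window around the threshold, and for sufficiently small $\psi$, the full model has exactly one buckling transition. It has the same exponents and occurs at
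\begin{equation}\label{eq:ec}
\epsilon_c=\frac{\pi^2\kappa}{YL_0^2}+\big[y_c(\sigma)+O(\psi)\big]\frac{L_0}{\ell_p}.
\end{equation}
The function $y_c$ is continuous on $[0,\infty)$ and lies between two positive constants.}

\subsection{A sign-change lemma}

A \emph{complete Bernstein function} is a function $\Lambda\ge0$ on $(0,\infty)$ that extends analytically to the upper half plane with ${\rm Im}\,\Lambda\ge0$. The geometric mean of two such functions is evidently another. If $\Lambda(0)=0$, then
\begin{equation}
\Lambda(p)=bp+\int_0^\infty(1-e^{-pv})\,\Pi(v)\,\dd v,
\end{equation}
where $b\ge0$, $\Pi$ is completely monotone, and $\int\min(1,v)\,\Pi\,\dd v<\infty$ (Theorem 6.2 of Ref.~\cite{ssv}). In particular, $\Pi$ is either zero or everywhere positive. Multiplying the Laplace transform of a function $\rho$ by $\Lambda$ amounts to applying the operator
\begin{equation}\label{eq:op}
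\Lambda(\partial)\rho(y)=b\rho'(y)+\int_0^\infty[\rho(y)-\rho(y-v)]\,\Pi(v)\,\dd v .
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let $\rho$ be the density with Laplace transform $e^{\sigma^2p^2/2}\prod_{k=1}^\infty(1+p/p_k)^{-1}$, where $p_k>0$ and $\sum1/p_k<\infty$. Let $\Lambda\not\equiv0$ be a complete Bernstein function with $\Lambda(0)=0$. On the interval where $\rho>0$, the function $\Lambda(\partial)\rho$ has exactly one zero, and its slope there is strictly negative.}\medskip

The interval is $(0,\infty)$ for $\sigma=0$ and the whole line otherwise. The lemma is a strict form of Ibragimov's theorem that convolution with a log-concave density preserves unimodality \cite{ibragimov}. Factorizations of this type underlie the theory of bell-shaped functions \cite{bell}.

\emph{Proof.} The density $\rho$ is a convolution of exponentials and a Gaussian, so it is log-concave. It is smooth because its Fourier transform decays faster than any power. Let $\rho_1$ be the density with the first exponential removed, which has the same properties. Then
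\begin{equation}
\frac{\rho'}{\rho}=p_1\Big(\frac{\rho_1}{\rho}-1\Big),\qquad \frac{\rho(y)}{\rho_1(y)}=p_1\int_0^\infty e^{-p_1v}\,\frac{\rho_1(y-v)}{\rho_1(y)}\,\dd v .
\end{equation}
By log-concavity the integrand has a nonnegative $y$-derivative. That derivative vanishes for all $v$ only if $\rho_1$ is a pure exponential on $(-\infty,y)$. This is impossible, since the Laplace transform of $\rho_1$ is finite for all $p>0$. Hence $(\rho'/\rho)'<0$.

Dividing Eq.~(\ref{eq:op}) by $\rho(y)$ now shows that $\Lambda(\partial)\rho/\rho$ has a strictly negative derivative. It must change sign, because $\int\Lambda(\partial)\rho\,\dd y=\Lambda(0)=0$. $\square$

\subsection{Threshold and scaling exponents}

We measure the tension from the Euler load and the strain from the Euler strain by setting
\begin{equation}
p=\tau+\pi^2,\qquad y=x-\pi^2\sigma^2,\qquad \Phi(p)=\frac1{G(\tau)}=\frac{120D_o}{D_*}.
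\end{equation}
By Eq.~(\ref{eq:laplace}), $P(x,\m)$ is a constant times $e^{-\pi^2x}q_u(y)$, where
\begin{equation}\label{eq:q}
\int e^{-py}q_u(y)\,\dd y=e^{\sigma^2p^2/2}(D_eD_*)^{-d/2}e^{-u\Phi(p)} .
\end{equation}
By Eq.~(\ref{eq:interlace}), $D_e$ and $D_*$ are positive constants times products of factors $1+p/p_k$ with $p_k>0$. The sum in Eq.~(\ref{eq:G}) shows that $\Phi$ is a complete Bernstein function, with $\Phi(0)=0$ and $b=\lim_{p\to\infty}\Phi/p=12$. Therefore $e^{-u\Phi}$ is the Laplace transform of a probability measure $\mu_u$ on $[12u,\infty)$, and
\begin{equation}\label{eq:evolve}
q_u=\mu_u*q_0,\qquad -\partial_uq_u=\mu_u*w,\qquad w\equiv\Phi(\partial)q_0 .
\end{equation}

The sign of $w$ decides the stability of the straight state. For even $d$, the lemma applies directly with $\rho\propto q_0$ and $\Lambda=\Phi$. For odd $d$, including the planar polymer, the half-integer powers must first be removed. To this end we introduce
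\begin{equation}
\Psi(p)=\frac{D_o}{D_e}=z\coth z=1+\sum_{k\ge1}\frac{2\tau}{\tau+4\pi^2k^2}.
\end{equation}
This function vanishes at $p=0$, increases for $p>0$, and preserves the upper half plane. So it is a complete Bernstein function, and so is $\sqrt{\Phi\Psi}$. Since $\Psi/\Phi=D_*/(120D_e)$,
\begin{equation}\label{eq:factor}
\frac{\Phi}{(D_eD_*)^{d/2}}=\frac{\sqrt{120}}{D_e^{(d-1)/2}D_*^{(d+1)/2}}\,\sqrt{\Phi\Psi}.
\end{equation}
The powers in the denominator are now integers, and the lemma applies with $\Lambda=\sqrt{\Phi\Psi}$.

For every $d$ and $\sigma$, then, $w$ has a single zero $y_c(\sigma)$ on the interval where $q_0>0$. It is positive to the left of $y_c$ and negative to the right, with $w'(y_c)<0$. For $y>y_c$ we have $\partial_uq_u>0$ at $u=0$, so the origin is a strict local minimum of $P$. For $y\le y_c$ and $u>0$, the convolution in Eq.~(\ref{eq:evolve}) samples $w$ only to the left of $y_c$. Thus $\partial_uq_u<0$ wherever $q_u>0$, and no second maximum can preempt the instability.

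At the threshold, Eq.~(\ref{eq:op}) gives
\begin{equation}\label{eq:quartic}
\partial_u^2q_u(y_c)\big|_{u=0}=\Phi(\partial)w(y_c)=12w'(y_c)-\int_0^\infty w(y_c-v)\,\Pi(v)\,\dd v\le12w'(y_c)<0 .
\end{equation}
The potential therefore has the expansion
\begin{equation}\label{eq:landau}
\Gamma(x,\m)-\Gamma(x,0)=\frac{A_2}{2}(x_c-x)|\m|^2+\frac{A_4}{4}|\m|^4+\cdots,\qquad A_2=\frac{|w'(y_c)|}{q_0(y_c)}>0,\quad A_4\ge6A_2,
\end{equation}
where the omitted terms are of third order in $x-x_c$ and $u$. At $x_c$ the origin is the only maximum of $P$, and $P\to0$ at large $|\m|$ uniformly for bounded $x$. So for $x$ near $x_c$, and in a weak field, the global maximum lies near the origin and is governed by Eq.~(\ref{eq:landau}).

Above threshold this gives $|\m|^2\simeq A_2(x-x_c)/A_4$. The radial curvature of $\Gamma$ at its minimum is $A_2(x_c-x)$ below threshold and $2A_2(x-x_c)$ above it, to leading order. At threshold, $|\m|^3\propto\mathcal E$. Hence $\beta=1/2$, $\gamma=1$ and $\delta=3$.

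It remains to pass to $\psi>0$. A smooth isotropic function of $\m$ is a smooth function of $u$, whose $j$th derivative is controlled by $2j$ derivatives in $\m$ \cite{whitney}. By Result 1, $P_\psi-P$ is therefore $O(\psi)$ together with its derivatives in $x$ and $u$. The transition is determined by three strict inequalities:
\begin{enumerate}
\item $\partial_x\partial_uP>0>\partial_u^2P$ in a neighborhood of $(x_c,0)$.
\item Away from $x_c$, $\partial_uP$ has the sign of $x-x_c$ for $u\le u_0$, with $u_0$ small.
\item $P(x,0)>\sup_{u\ge u_0}P$ for $x$ up to slightly beyond $x_c$.
\end{enumerate}
By compactness each holds with a uniform margin in a window, so each survives for small $\psi$. The simple zero of $\partial_uP(x,0)$ moves by $O(\psi)$, which gives Eq.~(\ref{eq:ec}).

\subsection{The critical strain}

To bound $y_c$, let $S(y)=\int_{-\infty}^yw$. This function is nonnegative and has its only maximum at $y_c$. Its Laplace transform is $\hat S=e^{\sigma^2p^2/2}(D_eD_*)^{-d/2}\Phi/p$. The products in Eq.~(\ref{eq:D}) give $-\partial_p\ln\hat S=-\sigma^2p+\int_0^\infty e^{-pv}J(v)\,\dd v$, where
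\begin{equation}
J(v)=e^{\pi^2v}\sum_{k\ge1}\Big[\frac d2e^{-4\pi^2k^2v}+\Big(\frac d2+1\Big)e^{-\omega_kv}-e^{-\pi^2(2k+1)^2v}\Big].
\end{equation}
By Eq.~(\ref{eq:interlace}), $J>0$. Inverting the transform gives $yS=-\sigma^2S'+J*S$. Evaluating this at the maximum of $S$, we find
\begin{equation}\label{eq:bounds}
y_c=\int_0^\infty J(v)\,\frac{S(y_c-v)}{S(y_c)}\,\dd v,\qquad
0<y_c<y_\infty\equiv\int_0^\infty J\,\dd v=\frac{3d}{8\pi^2}+\Big(\frac d2+1\Big)\Delta .
\end{equation}
Here
\begin{equation}
\Delta=\partial_p\ln(pG)\big|_{p=0}=\sum_{n=3,5,\dots}\frac{1}{\pi^2n^4(n^2-1)}\approx1.6\times10^{-4}.
\end{equation}

Being a simple zero, $y_c$ is continuous in $\sigma\ge0$. The function $S$ is its $\sigma=0$ value convolved with a Gaussian of width $\sigma$. As $\sigma\to\infty$, the ratio in Eq.~(\ref{eq:bounds}) therefore tends to one, and $y_c\to y_\infty$ by dominated convergence. Thus $y_c$ is bounded away from zero, which completes the proof of Result 2.

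A shift proportional to $L_0/\ell_p$ was found perturbatively in Refs.~\cite{bedi,hns}. Equation~(\ref{eq:ec}) shows that this power survives at strong coupling, although the amplitude changes. In the plane it goes from $y_\infty\approx0.038$ to $y_c(0)\approx0.020$. In three dimensions it goes from $0.076$ to $0.053$ (Appendix~\ref{app:numbers}).

\section{Thermal averages}\label{sec:averages}

By Result 1, moments of $\m$ are smooth functions of $x$ in any window, with derivatives that stay bounded as $\sigma\to0$. The transition is thus rounded over strains of order $L_0/\ell_p$, which for $L_0\gg\ell_{\rm th}$ is the order of $\epsilon_c$ itself. In particular, taking $L_0/\ell_{\rm th}\to\infty$ at fixed small $L_0/\ell_p$ does not sharpen it. We now find the modulus inside the rounded region and the power laws on either side.

\subsection{Softening of the Young's modulus}

The free energy at fixed end-to-end vector is $-k_BT\ln[Z_\psi/(1-\epsilon)^d]$, up to a constant. The compressive force is therefore
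\begin{equation}
f=-\frac{\kappa}{L_0^2}\Big[\frac{Z'(x)}{Z(x)}+O(\psi)\Big].
\end{equation}
As in Ref.~\cite{hns}, we define $Y_R=\partial f/\partial\epsilon$ at the strain where $f=0$.

The Laplace transform of $Z'$ is $\tau e^{\sigma^2\tau^2/2}(D_oD_e)^{-d/2}$. For even $d$, the lemma applies with $\Lambda=\tau$. For odd $d$, we use
\begin{equation}
\frac{\tau}{\sqrt{D_oD_e}}=\frac1{D_e}\sqrt{\tau\cdot\frac{\tau D_e}{D_o}},\qquad \frac{\tau D_e}{D_o}=\sum_{n\ \rm odd}\frac{8\tau}{\pi^2n^2+\tau},
\end{equation}
in which the square root on the right is again a complete Bernstein function. So $Z$ has a single maximum $x_0(\sigma)$, and $K(\sigma)=-Z''(x_0)/Z(x_0)$ is positive and continuous on $[0,\infty)$. It follows that
\begin{equation}\label{eq:YR}
Y_R=\big[K(\sigma)+O(\psi)\big]\frac{\kappa^2}{k_BTL_0^3}.
\end{equation}
Since $0<K(0)<\infty$, the softening exponent is exactly $3$.

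The same power is familiar from the response to a small fixed force \cite{mackintosh}, where the amplitude in three dimensions is $90$ \cite{broedersz}. At fixed strain the amplitude is about four times larger. For $d=2$ and $\sigma=0$, the series of Ref.~\cite{wilhelm} gives $Z\propto x^{-5/2}(1-2x)e^{-1/(4x)}$ near its maximum, up to relative corrections of order $e^{-2/x}$. Hence $x_0\approx(3-\sqrt6)/6\approx0.092$ and $K(0)\approx3/x_0^2\approx356$. Note that $x_0>y_c(0)$: the most probable shape leaves the axis while the mean force is still tensile.

\subsection{The buckled side}

An anomalous $\beta$ would appear for $L_0/\ell_p\ll\epsilon\ll1$. These strains lie outside every fixed window, so we treat them directly in the nonlinear model (Appendix~\ref{app:far}).

\medskip\noindent\textbf{Result 3.} \emph{Let $\epsilon\to0$ and $\epsilon\ell_p/L_0\to\infty$, at any relative rate. Then, uniformly for bounded $\sigma\ge0$,}
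\begin{equation}\label{eq:far}
\big\langle|\bar{\mathbf h}|^2\big\rangle^{1/2}=\frac{4}{\pi^2}L_0\,(\epsilon-\epsilon_c)^{1/2}\,[1+o(1)] .
\end{equation}

Both the exponent and the amplitude are those of the athermal rod. The excess length goes into the lowest mode, as it does at zero temperature.

\subsection{The taut side}

On the unbuckled side we first take $\psi\to0$ using Result 1, and then let the tension grow. Define $\tau$ by
\begin{equation}\label{eq:saddle}
x=\frac d2\sum_{n\ge1}\frac1{\pi^2n^2+\tau}-\sigma^2\tau .
\end{equation}
The normalized density $Z_\tau(x')\propto e^{-\tau x'}Z(x')$ then has mean $x$ and variance $\Sigma^2=\sigma^2+\frac d2\sum_n(\pi^2n^2+\tau)^{-2}$. Inserting $|\ba_n|^2$ multiplies the Laplace transform of $Z$ by $d\pi^2n^2/(\pi^2n^2+\tau)$. At fixed strain, therefore,
\begin{equation}\label{eq:modes}
\langle|\ba_n|^2\rangle=d\,\pi^2n^2\int_0^\infty e^{-(\pi^2n^2+\tau)v}\,\frac{Z_\tau(x-v)}{Z_\tau(x)}\,\dd v .
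\end{equation}

As $\tau\to\infty$, the ratio $r=1/(\tau\Sigma)$ is $O(\tau^{-1/4})$ uniformly in $\sigma$. Each mode contributes to the standardized strain on a scale at most $r$, so its characteristic function tends to $e^{-k^2/2}$. By concavity of the logarithm, the modulus of that function is at most $(1+r^2k^2)^{-1/(2r^2)}\le(1+k^2/2)^{-1}$ once $r^2\le1/2$. Fourier inversion then shows that the standardized density converges uniformly to a Gaussian.

The ratio in Eq.~(\ref{eq:modes}) is consequently bounded, and it tends to one for $v=O(1/\tau)$. Hence $\langle|\ba_n|^2\rangle=[1+o(1)]\,d\pi^2n^2/(\pi^2n^2+\tau)$, uniformly in $n$. This is the spectrum $k_BT/[\kappa q^2(q^2+\xi^{-2})]$, with correlation length $\xi=L_0/\sqrt\tau$. Different modes are uncorrelated by symmetry, so Eqs.~(\ref{eq:saddle}) and (\ref{eq:G}) give the strain and the susceptibility as
\begin{equation}\label{eq:odijk}
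\epsilon\simeq\frac{d\,\xi}{4\ell_p}-\frac{\kappa}{Y\xi^2},\qquad
\chi=\frac{L_0\langle|\bar{\mathbf h}|^2\rangle}{d\,k_BT}\simeq\frac{L_0^2\xi^2}{12\kappa}.
\end{equation}

The first relation is Odijk's force-extension law \cite{odijk}, here obtained at fixed strain. For $\xi\ll\ell_{\rm th}$ it gives $\xi\propto|\epsilon|^{-1/2}$ and $\chi\propto|\epsilon|^{-1}$, that is, $\nu=1/2$ and $\gamma=1$. For $\xi\gg\ell_{\rm th}$ the correlation length grows linearly with strain until it is comparable to $L_0$. It does not diverge at any size-independent strain.

\section{Comparison to the renormalization group and simulations}\label{sec:compare}

The following power counting suggests why the fixed point of Ref.~\cite{hns} is not reached. It is an interpretation, and none of our results depends on it. With $I_j$ the integral of the $j$th power of the slope, the stretching energy is $(Y/2L_0)(I_2/2-I_4/8-\epsilon L_0+\cdots)^2$. The part linear in $I_4$ is
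\begin{equation}
\frac Y8\Big(\epsilon-\frac{I_2}{2L_0}\Big)I_4 .
\end{equation}
The local quartic coupling is thus the compressive force itself, whose mean near buckling is of order $\kappa/L_0^2$. Made dimensionless with the factor $k_BTL_0^3/\kappa^2$, it is of order $\psi$.

Truncating the energy at fourth order keeps $Y\epsilon$ but drops the sixth-order term $I_2I_4$, which nearly cancels it. This overestimates the coupling by a factor of order $\sigma^{-2}\propto(L_0/\ell_{\rm th})^3$. The proposed fixed point requires a local coupling of order one, which the untruncated polymer reaches only when $L_0\sim\ell_p$.

The simulations of Ref.~\cite{hns} used planar chains of $N$ springs, with $\psi=N/1000$ and $\sigma=N^{-3/2}$. Fits over $15\le N\le100$ gave $\epsilon_c\propto N^{0.8}$ and $Y_R\propto N^{-2.7}$, near our limiting exponents $1$ and $-3$. At $N=15$, $\sigma\approx0.017$ is comparable to $y_c(0)$, so a crossover of this size is plausible, although we have not reanalyzed the data. The Binder cumulants in that work had no common crossing. This is what Result 1 leads one to expect, since for $L_0\gg\ell_{\rm th}$ they depend only on $\epsilon\ell_p/L_0$. They should collapse when plotted against that variable.

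\section{Discussion}\label{sec:discussion}

We have solved the isometric buckling of an extensible polymer for $L_0\ll\ell_p$, including the strongly coupled regime $L_0\gg\ell_{\rm th}$. The solution confirms two conclusions of Ref.~\cite{hns}, that the modulus softens and that the critical strain grows with length, and it determines their exponents and scaling functions. It excludes the proposed new universality class in this regime. The length $\ell_{\rm th}$ marks a crossover from backbone elasticity to entropic elasticity, across which the buckling exponents do not change.

Our proofs assume hinged ends, the uniform stretch of Eq.~(\ref{eq:F}), and sufficiently small $L_0/\ell_p$. On the taut side, the limit $L_0/\xi\to\infty$ is taken after $L_0/\ell_p\to0$. We have not determined how large $L_0/\ell_p$ can be before the bifurcation changes character. Experimentally, the simplest test is the onset of an off-axis peak in the distribution of $\bar{\mathbf h}$. For $\ell_{\rm th}\ll L_0\ll\ell_p$ it should occur at $\epsilon\approx0.020\,L_0/\ell_p$ in a plane and at $\epsilon\approx0.053\,L_0/\ell_p$ in space, whatever the stretching modulus.

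\appendix

\section{Uniform control of the nonlinear model}\label{app:limit}

In this appendix we prove Result 1. We follow Watanabe's method for expanding the densities of Wiener functionals \cite{watanabe}. The main task is a nondegeneracy bound that is uniform in the stiffness. Below, $c$ and $C$ are positive constants, and integrals over $s$ run from $0$ to $1$ unless indicated.

\subsection{Fixed contour length}

Fix $\lambda$ and put $\alpha^2=\lambda\psi$. Let $A(s)$ be an antisymmetric $(d+1)\times(d+1)$ matrix whose entries above the diagonal are independent standard Brownian motions. Solve the Stratonovich equation $\dd U=\alpha U\circ\dd A$ with $U(0)=1$, and set $\bt=U\mathbf e$ for a fixed unit vector $\mathbf e$. Then $\bt$ is the required spherical Brownian motion, and by rotational invariance its starting point is immaterial. The components of $A$ that twist about the tangent are redundant, but keeping them simplifies the estimate below. Define
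\begin{equation}\label{eq:functionals}
\begin{gathered}
\bT=\frac{\bt-\mathbf e}{\alpha},\qquad \bR=\int\bt\,\dd s,\qquad V=\frac12\int|\bT-\bar{\bT}|^2\dd s=\frac{1-|\bR|^2}{2\alpha^2},\\
W=\frac{2V}{1+|\bR|}=\frac{1-|\bR|}{\alpha^2},\qquad \m_\alpha=\mathsf O(\hat{\bR})\int\big(\tfrac12-s\big)\bT\,\dd s .
\end{gathered}
\end{equation}
Here $\bar\bT=\int\bT\,\dd s$, and the rows of $\mathsf O(\hat\bR)$ form an orthonormal basis perpendicular to $\hat\bR=\bR/|\bR|$. The Cauchy--Schwarz inequality gives $|\m_\alpha|^2\le V/6\le W/6$.

We choose $\mathsf O$ smoothly on each of two charts of the sphere. Let $\phi_1(\bR)$ and $\phi_2(\bR)$ be smooth cutoffs supported in these charts and in $|\bR|\ge1/2$, with $\phi_1+\phi_2=1$ for $|\bR|\ge0.6$ and $\phi_1=1$ near $\mathbf e$. Functions of $\bR$ are extended smoothly outside a neighborhood of each support. Let $\mathcal P_\alpha$ be the density of $X=(W,\m_\alpha)$ weighted by $\phi_j$, summed over $j$ and averaged over orthogonal transformations of $\m_\alpha$. For $\epsilon\le0.1$ the constraint forces $|\bR|=(1-\epsilon)/\lambda\ge0.6$, so the cutoffs discard nothing.

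As the solution of a linear stochastic equation, $U$ is smooth both in $\alpha$ and in the sense of Malliavin calculus. All moments of its derivatives are bounded for $|\alpha|\le1$ \cite{watanabe,nualart}. The same then holds for $\bT$ and $X$, including at $\alpha=0$, where $\bT=\bB\equiv A\mathbf e$ is a $d$-dimensional Brownian motion. The expansion $\bB-\bar\bB=\sum_n\sqrt2\,\ba_n\cos(\pi ns)/(\pi n)$ shows that $\mathcal P_0$ is $P$ at $\sigma=0$.

We use Malliavin integration by parts in its localized form \cite{nualart,bally}. Let $X$ and $\Theta$ be smooth functionals. Suppose that $\Theta$ and its derivatives vanish outside an event $\Omega$, and that the inverse Malliavin matrix of $X$ has all moments on $\Omega$. Then for each multi-index $\iota$ and test function $g$,
\begin{equation}\label{eq:ibp}
\E[\Theta\,\partial^\iota g(X)]=\E[\Theta_\iota\,g(X)].
\end{equation}
The weight $\Theta_\iota$ vanishes outside $\Omega$. Each of its moments is bounded in terms of finitely many of those inverse moments and of the Sobolev norms of $X$ and $\Theta$.

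\subsection{Nondegeneracy}

We verify this hypothesis on $\Omega=\{\bR\in{\rm supp}\,\phi_j\}$, uniformly for $0<|\alpha|\le1$. Let $b_0^2+|\mathbf b|^2=1$. Under a variation $\delta\bt$, the quantity $b_0W+\mathbf b\cdot\m_\alpha$ changes by $\alpha^{-2}\int\mathbf f\cdot\delta\bt\,\dd s$, where
\begin{equation}
\mathbf f(s)=-b_0\hat\bR+\alpha\bv(s),\qquad \bv(s)=\bv_0+\big(\tfrac12-s\big)\mathsf O^{T}\mathbf b .
\end{equation}
The constant vector $\bv_0$ comes from the variation of $\mathsf O$. It is bounded and perpendicular to $\bR$, so $\bv(s)\perp\bR$.

Perturbing the increment of $A$ at $s$ rigidly rotates the part of the chain beyond $s$. The quadratic form of the Malliavin matrix on $(b_0,\mathbf b)$ is therefore
\begin{equation}
\int|M(s)|^2\dd s,\qquad M(s)=\frac1\alpha\int_s^1\mathbf f\wedge\bt\,\dd s' .
\end{equation}

Let $H$ be one plus the $\frac13$-H\"older seminorm of $\bT$. By Kolmogorov's criterion, all its moments are bounded uniformly in $\alpha$. Since $|\hat\bR\wedge\bt|\le2|\bR-\bt|\le2|\alpha|H$, the $\frac13$-H\"older norm of $M'$ is at most $CH$. If $|M'|$ reaches a value $\delta$, one of its projections therefore exceeds $\delta/2$ on an interval of length $c(\delta/H)^3$. This gives $\int|M|^2\ge c\,\delta^{11}H^{-9}$.

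It thus suffices to show that the following event has probability smaller than any power of $\delta$: for some $(b_0,\mathbf b)$, $\sup_s|M'|\le\delta$. There are two cases.

\emph{Case $|b_0|\le\sqrt\delta$.} Then $|\mathbf b|\ge1/2$, and $|\bv\wedge\bt|\le\delta+2\sqrt\delta H$ for all $s$. Because $\int\bt\cdot\hat\bR\,\dd s\ge1/2$, we have $\bt\cdot\hat\bR\ge1/4$ on a set of measure at least $1/3$. Because $\bv$ is affine with speed $|\mathbf b|$, we have $|\bv|\ge|\mathbf b|/8$ outside a set of measure at most $1/4$. At some $s$, therefore, $|\bv\wedge\bt|\ge|\bv|\,|\bt\cdot\hat\bR|\ge1/64$. This forces $H\ge c/\sqrt\delta$, which has probability smaller than any power of $\delta$.

\emph{Case $|b_0|>\sqrt\delta$.} Then $|\mathbf f|>\sqrt\delta$. The unit vector $\hat{\mathbf f}$ moves with speed at most $|\alpha|/\sqrt\delta$, and $|\hat{\mathbf f}\wedge\bt|\le|\alpha|\sqrt\delta$. By continuity, $\bt$ stays within $2|\alpha|\sqrt\delta$ of $\pm\hat{\mathbf f}$ with a fixed sign. Hence $|\bt(s+\delta)-\bt(s)|\le5|\alpha|\sqrt\delta$ for all $s$. The lengths of $\lfloor1/\delta\rfloor$ successive increments of $\bt$ are independent. For small $\delta$ each violates this bound with probability at least $c$, since an increment divided by $|\alpha|\sqrt\delta$ is asymptotically a standard Gaussian vector. This case therefore has probability at most $e^{-c/\delta}$.

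\subsection{Expansion and average over the stretch}

By Eq.~(\ref{eq:ibp}), the Fourier transform $\E[\phi_je^{ik\cdot X}]$ and each of its $\alpha$-derivatives decay faster than any power of $|k|$. The bounds are uniform in $\alpha$, and they extend to $\alpha=0$ by continuity. So $\mathcal P_\alpha$ is smooth in $\alpha$ and in its arguments, with bounded derivatives.

The substitution $(\alpha,A)\to(-\alpha,-A)$ preserves $\bR$ and $W$ and reverses $\m_\alpha$. Hence $\mathcal P_\alpha$ is even in $\alpha$, and $\mathcal P_\alpha=\mathcal P_0+O(\alpha^2)$ with all derivatives.

Finally, write $\lambda=1-\psi\sigma\zeta$, where $\zeta$ is a standard Gaussian restricted to $|\psi\sigma\zeta|\le1/2$. Then $x=\sigma\zeta+\lambda^2W$ and $\m=\lambda^{3/2}\m_\alpha$, so
\begin{equation}\label{eq:mix}
P_\psi(x,\m)=\E_\zeta\Big[\lambda^{-2-3d/2}\,\mathcal P_{\sqrt{\lambda\psi}}\Big(\frac{x-\sigma\zeta}{\lambda^2},\frac{\m}{\lambda^{3/2}}\Big)\Big].
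\end{equation}
The integrand vanishes unless $|\m|^2\le C(|x|+\sigma|\zeta|)$. For bounded $x$ and $\sigma$, replacing $\mathcal P_{\sqrt{\lambda\psi}}$ by $\mathcal P_0$ and $\lambda$ by $1$ therefore changes it by at most $\psi$ times a polynomial in $|\zeta|$. The same is true of its derivatives and of its moments in $\m$. Removing the restriction on $\zeta$ costs an exponentially small error. This proves Eq.~(\ref{eq:limit}).

The amplitude $\ba_n=\lambda^{3/2}\sqrt2\,\pi n\,\mathsf O\int\cos(\pi ns)\bT\,\dd s$ is also a smooth functional. Including $|\ba_n|^2$ in $\Theta$ gives the remaining statement.

\section{Strains beyond the rounded region}\label{app:far}

In this appendix we prove Result 3. We first fix the contour length and condition on $V=v$, where $v\to\infty$ and $\alpha^2v\to0$.

\emph{Large deviations.} In It\^o form,
\begin{equation}
U-1=\alpha\int_0^sU\,\dd A-\frac{d\alpha^2}2\int_0^sU\,\dd s',\qquad
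\bT-\bB=\int_0^s(U-1)\,\dd\bB-\frac{d\alpha}2\int_0^s\bt\,\dd s' .
\end{equation}
For any $C_1>0$ and large $v$, the exponential martingale inequality gives $\sup|U-1|\le C_1\alpha\sqrt v$, except with probability $Ce^{-cC_1^2v}$. Applying the inequality again, we obtain
\begin{equation}
\Pr\big(\sup|\bT-\bB|>\delta\sqrt v\big)\le Ce^{-cC_1^2v}+Ce^{-c\delta^2/(C_1\alpha)^2}.
\end{equation}
Since $C_1$ is arbitrary and $\alpha^2v\to0$, this decays faster than any exponential in $v$. By Schilder's theorem and exponential equivalence \cite{dembo}, $\bT/\sqrt v$ obeys the same large deviation principle as $\bB/\sqrt v$. It holds in the uniform norm, with speed $v$ and good rate function $\frac12\int|\bm\varphi'|^2$.

On the set $\frac12\int|\bm\varphi-\bar{\bm\varphi}|^2\ge1$, Wirtinger's inequality shows that the minimum rate is $\pi^2$. It is attained only by $\bm\varphi=2(1-\cos\pi s)\,\mathbf n$ with $\mathbf n\perp\mathbf e$ a unit vector. For these paths, $|\int(\frac12-s)\bm\varphi\,\dd s|=4/\pi^2$. Near them $\hat\bR\to\mathbf e$, because $\alpha\sqrt v\to0$. Hence for each $\delta>0$ there is a $\delta'>0$ such that
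\begin{equation}\label{eq:ldp}
\Pr(V>v)=e^{-\pi^2v+o(v)},\qquad
\Pr\Big(V>v,\ \Big|\frac{|\m_\alpha|^2}{v}-\frac{16}{\pi^4}\Big|\ge\delta\Big)\le e^{-(\pi^2+\delta')v}.
\end{equation}
These estimates concern $V>v$. Two further bounds convert them to the constraint $V=v$.

\emph{Lower bound on the density.} Let $p_V$ be the density of $V$. The vector $\ba=\sqrt2\,\pi\int\cos(\pi s)\bB\,\dd s$ is a standard Gaussian. Put $\mathbf w=\ba/\sqrt{1+|\ba|^2}$. Gaussian integration by parts in $\ba$, applied to smooth approximations of a step function, gives
\begin{equation}
\E\big[\mathbf w\cdot\nabla_{\ba}V\;\delta(V-v)\big]=\E\big[(\ba\cdot\mathbf w-\nabla_{\ba}\cdot\mathbf w)\,1_{V>v}\big]\ge\E\big[(|\ba|-1-d)\,1_{V>v}\big].
\end{equation}
The Malliavin derivative of $V$ at $s$ has modulus $|\bR\wedge\int_s^1(\bT-\bar\bT)\,\dd s'|\le\sqrt{2V}$. The left side is therefore at most $\sqrt{2v}\,p_V(v)$. Given $V>v$, the path concentrates on the minimizers above, for which $|\ba|=\pi\sqrt{2v}$. For large $v$ it follows that
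\begin{equation}\label{eq:lower}
p_V(v)\ge\Pr(V>v)=e^{-\pi^2v+o(v)}.
\end{equation}

\emph{Upper bound on atypical shapes.} Let $\Theta$ be $\phi_1+\phi_2$ times a smooth function of $|\m_\alpha|^2/v$ with values in $[0,1]$. Choose this function to vanish within $\delta$ of $16/\pi^4$ and to equal one beyond $2\delta$. The Sobolev norms of $\Theta$ are bounded uniformly for $v\ge1$. The functional $V$ is nondegenerate, because its derivative is $|\bR|$ times that of $W$. We apply Eq.~(\ref{eq:ibp}), then H\"older's inequality with exponent close to one, and then Eq.~(\ref{eq:ldp}). The result is
\begin{equation}
\E[\Theta\,\delta(V-v)]=\E[\Theta_1\,1_{V>v}]\le Ce^{-(\pi^2+\delta'/2)v}.
\end{equation}
Dividing by Eq.~(\ref{eq:lower}) shows that $|\m_\alpha|^2/v\to16/\pi^4$ in probability given $V=v$. Since $|\m_\alpha|^2/v\le1/6$, its conditional mean has the same limit.

\emph{Average over the stretch.} In Eq.~(\ref{eq:mix}), consider first $|\sigma\zeta|\le x^{3/4}$. Here $\lambda\to1$, $|\bR|\to1$ and $v/x\to1$ uniformly, so the preceding result applies. By Eq.~(\ref{eq:lower}), these values of $\zeta$ contribute at least $e^{-\pi^2x+o(x)}$ to $Z_\psi$.

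The density of $W$ is bounded for $|\bR|\ge0.6$. For bounded $\sigma$, the remaining values of $\zeta$ thus contribute at most $Ce^{-cx^{3/2}}$, even with the factor $|\m|^2\le C(x+\sigma|\zeta|)$ included. Hence $\langle|\m|^2\rangle=(16/\pi^4)\,x\,[1+o(1)]$. Since $\epsilon_c/\epsilon\to0$, this is Eq.~(\ref{eq:far}).

\section{The critical amplitude at strong coupling}\label{app:numbers}

In this appendix we evaluate $y_c(0)$ to two figures. No proof above depends on these values. At $\sigma=0$, the threshold is the zero of the inverse Laplace transform of
\begin{equation}
\frac{D_o}{D_e^{d/2}D_*^{d/2+1}}\propto e^{-dz}z^{3d/2+2}\sum_{j\ge0}c_jz^{-j}\,\big[1+O(e^{-2z})\big],\qquad
\sum_{j\ge0}c_jz^{-j}=\Big(1-\frac3{z^2}+\frac3{z^3}\Big)^{-d/2-1}.
\end{equation}
Put $\theta=d/(4\sqrt x)$. The inverse transform of $z^{n-1}e^{-dz}$ is $2(\pi x)^{-1/2}e^{-\theta^2}(\theta/d)^nH_n(\theta)$, where $H_n$ is the Hermite function of real order $n$. The $O(e^{-2z})$ terms carry an extra factor $e^{-(d+1)/(4x)}$, which is below $10^{-6}$ at the roots found here. Dropping them leaves
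\begin{equation}
\sum_{j\ge0}c_j\,(d/\theta)^jH_{3d/2+3-j}(\theta)=0 .
\end{equation}

About a dozen terms suffice, and they can be summed by hand with the Hermite recurrence. For $d=1$, the sum is about $-28$ at $\theta=1.70$ and $+19$ at $\theta=1.80$, which gives $y_c(0)\approx0.020$. For $d=2$, it is about $-71$ at $\theta=2.15$ and $+27$ at $\theta=2.18$, which gives $y_c(0)\approx0.053$.

\end{document}
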